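\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The $AK$ invariant of a cylinder: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20, 13N15}
\keywords{Affine surfaces, locally nilpotent derivations, cancellation}

\begin{document}

\begin{abstract}
Bandman and Makar-Limanov proved that $AK(S\times\C^n)=AK(S)$ for every
smooth affine surface $S$ with $H^2(S,\Z)=0$. We give a short proof based
on one function of least degree and a Poisson bracket. It needs neither
invariant theory nor the theorem of Miyanishi, Sugie and Fujita.
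\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the invariant with which Makar-Limanov \cite{ML} told
the threefold $x+x^2y+z^2+t^3=0$ apart from $\C^3$, and the way it changes
when a variety is replaced by a cylinder over it.

We first recall the definitions. Varieties are complex and irreducible.
A derivation $\de$ of the ring $\CO(Y)$ of an affine variety $Y$ is
\emph{locally nilpotent} if every function is killed by some power of
$\de$. Through $\exp(t\de)$, such derivations correspond to algebraic
actions of the additive group $\C$. The ring $AK(Y)$ consists of the
functions killed by all of them.

Locally nilpotent derivations of $\CO(Y)$ extend to $\CO(Y\times\C^n)$,
and the partial derivatives along $\C^n$ are locally nilpotent too. Hence
\begin{equation}\label{easy}
AK(Y\times\C^n)\subset AK(Y).
\end{equation}
The inclusion can be strict: the Danielewski surface $x^2y=z^2-1$ has
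invariant $\C[x]$, and its cylinder has invariant $\C$. Bandman and
Makar-Limanov \cite{BML} proved that equality holds for a smooth affine
surface $S$ with $H^2(S,\Z)=0$. Our aim is a simpler proof of their theorem.

The proof in \cite{BML} has three parts. They are a version of
Rosenlicht's theorem for groups generated by $\C$-actions, a study of the
degenerate fibers of a ruled surface, and an appeal to the
characterization of $\C^2$ by logarithmic Kodaira dimension, due to
Miyanishi, Sugie and Fujita \cite{MS,Fu}. One can shorten it by quoting
their theorem that a smooth affine surface of logarithmic Kodaira
dimension $-\infty$ is fibered by lines, but this leaves the main
difficulty inside the citation. Indeed, together with Miyanishi's earlier
criterion \cite{Mi}, the equality to be proved shows that
$S\times\C^n\cong\C^{n+2}$ forces $S\cong\C^2$. For $n=1$ Crachiola and
Makar-Limanov \cite{CML} found an algebraic proof of this cancellation
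theorem. It rests on the fact that $AK(Y)=\CO(Y)$ implies
$AK(Y\times\C)=\CO(Y)$. With $\C^2$ in place of $\C$ that implication is
false, even for smooth surfaces \cite{Du}.

The proof below covers all $n$ and uses none of these results. A
$\C$-action on $S\times\C^n$ defines a degree on $\CO(S)$, and the
hypothesis on $H^2$ provides a Poisson bracket which lowers this degree.
Take a nonconstant function $f$ of least degree. If its degree is zero,
then $\{f,\cdot\}$ is locally nilpotent, and the theorem follows at once.
If it is positive, one application of adjunction shows that the general
fiber of $f$ has genus at most one, and we then find two generators of
$\CO(S)$.

Several ingredients are borrowed. The degree attached to a derivation is
a standard tool of Makar-Limanov's method, and the use of $H^2(S,\Z)=0$ to
move divisors to infinity is taken from \cite{BML}. Adjoint systems on a
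completion are the basis of \cite{MS,Fu,Ru}; here the minimality of $f$
replaces their repeated use. Cancelling factors $f-c$ to pass from the
generic fiber to the surface is familiar from \cite{RS}. The end of
Lemma~\ref{plane} reproves an easy cubic case of the Abhyankar--Moh
theorem \cite{AM}.

\section{Preliminary facts}

Throughout, $S$ is a smooth affine surface with $H^2(S,\Z)=0$, and
$A=\CO(S)$. Let $V$ be a smooth projective completion of $S$, let
$D=V\setminus S$, and let $\alpha:V\to T$ be the Albanese map. Besides
Serre duality and the Riemann--Roch theorem for curves, we use the
following textbook facts.

\begin{itemize}
\item[(a)] The abelian variety $T$ has dimension $h^1(\CO_V)$ and is
generated by $\alpha(V)$. Every algebraic map $\C\to T$ is constant. A
line bundle on $V$ with $c_1=0$ in $H^2(V,\Z)$ is $\alpha^*M$ for some
$M\in\Pic^0T$. If $L$ is ample on $T$, then $L\otimes M$ is a translate of
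$L$. (See \cite[Ch.~2, \S6]{GH} and \cite[\S8]{Mu}.)
\item[(b)] The boundary $D$ is a connected curve \cite[Ch.~II]{Ha}.
\item[(c)] A smooth projective curve of genus $0$ over the field $\C(z)$
is a projective line (Tsen's theorem).
\item[(d)] Let $C$ be an elliptic curve over a field $k$ of characteristic
$0$, with its origin removed, and let $x\in\CO(C)$ have a double pole at
the origin. Then $\CO(C)=k[x]\oplus k[x]y_0$, where $y_0^2$ is a cubic
polynomial in $x$, and the form $dx/y_0$ has no zeros or poles
\cite[III.1, III.3]{Si}.
\end{itemize}

\begin{lemma}\label{pic}
Every line bundle $N$ on $S$ is the pull-back of a very ample line bundle
on $T$.
\end{lemma}

\begin{proof}
The sequence $H^2(V,S;\Z)\to H^2(V,\Z)\to H^2(S,\Z)=0$ is exact, and its
first term is $H_2(D,\Z)$ by duality. So the components of $D$ generate
$H^2(V,\Z)$, and every line bundle on $S$ has an extension to $V$ with
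$c_1=0$. Apply this to $N\otimes\alpha^*L^{-1}$, with $L$ very ample on
$T$. By (a), $N=\alpha^*(L\otimes M)|_S$ with $M\in\Pic^0T$, and
$L\otimes M$ is very ample.
\end{proof}

Let $X=S\times\C^n$, with projection $\pi:X\to S$. Fix a locally nilpotent
derivation $\de$ of $\CO(X)$ with $\de(A)\ne0$, and let $\varphi_t$ be the
corresponding action. Put
\[
\Phi:X\times\C\to S,\qquad \Phi(p,t)=\pi(\varphi_t(p)).
\]
By (a), $\alpha(\Phi(p,t))$ does not depend on $t$. For $a\in\C(S)$ let
$\deg a$ be the degree in $t$ of $\Phi^*a\in\C(X)(t)$, with
$\deg0=-\infty$. Then $-\deg$ is a valuation of $\C(S)$. For $0\ne a\in A$
we have $\Phi^*a=\sum_i\de^i(a)t^i/i!$. Thus $\deg a\ge0$, with equality
exactly when $\de a=0$.

\begin{lemma}\label{bracket}
There is a nonzero rational $2$-form $\omega$ on $S$ without zeros, and
also without poles if $T$ is a point, such that the bracket defined by
$da\wedge db=\{a,b\}\,\omega$ satisfies
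\begin{equation}\label{drop}
\deg\{a,b\}<\deg a+\deg b\qquad\text{for all } a,b\in\C(S)^*.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{pic}, $K_S^{-1}=\alpha^*L|_S$ with $L$ very ample. Take a
section $\sigma$ of $L$ which does not vanish identically on $\alpha(S)$,
and put $\omega=1/\alpha^*\sigma$. This form has no zeros, and its poles
lie over the zeros of $\sigma$. As $\alpha\circ\Phi$ does not depend on
$t$, the form $\Phi^*\omega$ is regular on $U\times\C$ for a dense open
set $U\subset X$.

Since $\de(A)\neq0$, there is a vector field $\xi$ on $S$, which we lift
to $X$, with $\pi^*\omega(\de,\xi)\not\equiv0$. This function is the value
at $t=0$ of $J=\Phi^*\omega(\de_t,\xi)$, where $\de_t=\de/\de t$. So $J$
is a nonzero polynomial in $t$ over $\C(X)$. Pulling back
$da\wedge db=\{a,b\}\omega$ and evaluating on $(\de_t,\xi)$, we get
\[
J\cdot\Phi^*\{a,b\}=\de_t(\Phi^*a)\,\xi(\Phi^*b)-\xi(\Phi^*a)\,\de_t(\Phi^*b).
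\]
On $\C(X)(t)$ the derivation $\de_t$ lowers the degree in $t$, and $\xi$
does not raise it. Since $J$ has degree at least $0$, \eqref{drop} follows.
\end{proof}

\begin{lemma}\label{ufd}
If every nonconstant element of $A$ has positive degree, then $T$ is a
point, $H^1(V,\CO_V)=0$, and $A$ is factorial with $A^*=\C^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pic} for the trivial bundle, there is a projective embedding
of $T$ in which $\alpha|_S=(h_0:\dots:h_l)$, where the $h_i\in A$ have no
common zero. For fixed $p$, the vector with entries $h_i(\Phi(p,t))$ is
polynomial in $t$, never vanishes, and has constant direction. It is
therefore constant. So $\deg h_i\le0$, the $h_i$ are constants, and $T$ is
a point. Now $H^1(V,\CO_V)=0$ by (a), and $\Pic S=0$ by Lemma~\ref{pic}.
Units have degree $0$, so they are constant.
\end{proof}

\section{Invariant of the cylinder}

\begin{theorem}[Bandman, Makar-Limanov]\label{main}
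If $S$ is a smooth affine surface and $H^2(S,\Z)=0$, then
$AK(S\times\C^n)=AK(S)$ for every $n$.
\end{theorem}

We keep $\de$, $\deg$ and $\omega$ from Section 1. Choose a nonconstant
$f\in A$ of least degree $m$, and put $\delta=\{f,\cdot\}$. Since $\omega$
has no zeros, $\delta$ is a derivation of $A$. By \eqref{drop},
\begin{equation}\label{delta}
\deg\delta a<\deg a+m\qquad\text{for } 0\ne a\in A.
\end{equation}
There are two cases.

\emph{Case 1.} $m=0$.

\emph{Case 2.} $m>0$.

\begin{lemma}\label{zero}
In Case 1 the derivation $\de$ kills $AK(S)$.
\end{lemma}

\begin{proof}
By \eqref{delta}, $\delta$ lowers degrees, so it is locally nilpotent on
$A$. If $a\in AK(S)$, then $\delta a=0$, that is, $df\wedge da=0$. Thus
$a$ is algebraic over $\C(f)$, and $\de f=0$ gives $\de a=0$.
\end{proof}

In Case 2 we shall show that $S\cong\C^2$. Here Lemma~\ref{ufd} applies,
so $\omega$ has neither zeros nor poles. For $c\in\C$ the element $f-c$
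has degree $m$, so by minimality it is irreducible, and hence prime. Thus
all fibers $F_c=f^{-1}(c)$ are nonempty, reduced and irreducible. Let the
general fiber have genus $g$ and $r\ge1$ punctures.

\begin{lemma}\label{adj}
In Case 2 we have $g+r\le2$.
\end{lemma}

\begin{proof}
After blowing up points at infinity, we may assume that $f$ extends to a
morphism $V\to\PP^1$ and that $D$ has simple normal crossings. The closure
$F$ of a general fiber $F_c$ is smooth and meets $D$ transversally in $r$
points. Since $D$ is connected and $H^1(\CO_V)=0$, we have
$H^1(\CO_V(-D))=0$, and dually $H^1(K_V+D)=0$. So the residue map
\[
H^0(V,K_V+D+F)\longrightarrow H^0(F,K_F+D|_F)
\]
is onto. Its target has dimension $g+r-1$. An element of its source is a
form $a\omega/(f-c)$ with $a\in A$, and it suffices to show that $a$ is
constant.

As $V$ is projective, the valuation ring $\{\deg\le0\}$ contains the local
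ring $\CO_{V,v}$ of some closed point $v$. Choose parameters $z_1,z_2$ at
$v$ such that $D+F$ is locally contained in $z_1z_2=0$. Our form equals
$w\,dz_1\wedge dz_2/(z_1z_2)$ with $w\in\CO_{V,v}$. In other words,
\[
\frac{a}{f-c}=w\,\frac{\{z_1,z_2\}}{z_1z_2}.
\]
The right side has negative degree by \eqref{drop}. Hence $\deg a<m$, and
$a$ is constant.
\end{proof}

Put $k=\C(f)$ and $R=A\otimes_{\C[f]}k$. The generic fiber
$C=\operatorname{Spec}R$ is a smooth, geometrically irreducible curve over
$k$, of genus $g$ and with $r$ geometric punctures. The ring $R$ is
obtained from the factorial ring $A$ by inverting the primes $f-c$. So it
is a principal ideal domain, and $R^*=k^*$.

\begin{lemma}\label{x}
In Case 2 we have $r=1$. There is an $x\in A$ which has a pole of order
$g+1$ at the puncture of $C$ and is nonconstant on every $F_c$. It
satisfies $A\cap k[x]=\C[f,x]$. If $g=0$, then $A=\C[f,x]$.
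\end{lemma}

\begin{proof}
By Lemma~\ref{adj}, either $g=r=1$ or $g=0$. If $g=0$, then $C$ is open in
$\PP^1_k$ by (c). Its complement is a single closed point, because
$R^*=k^*$. The class group of $R$ is then $\Z/r\Z$, so $r=1$.

In both cases $R$, and hence $A$, has elements with a pole of order
exactly $g+1$ at the puncture. Let $x$ be one of least degree among those
in $A$. If $x$ had a constant value $\lambda$ on $F_c$, then
$(x-\lambda)/(f-c)$ would be another such element of $A$, of smaller
degree. So $x$ is nonconstant on every fiber. Consequently,
\begin{equation}\label{divide}
\text{if } u\in\C[f,x]\text{ vanishes on }F_c,\text{ then }f-c
\text{ divides }u\text{ in }\C[f,x].
\end{equation}
For $a\in A\cap k[x]$ we have $q(f)a\in\C[f,x]$ for some polynomial
$q\ne0$. By \eqref{divide} the linear factors of $q$ can be cancelled one
at a time, so $a\in\C[f,x]$. Finally, if $g=0$, then $R=k[x]$.
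\end{proof}

\begin{lemma}\label{cubic}
In Case 2 with $g=1$, put $y=\delta x$. Then
$A=\C[f,x]\oplus\C[f,x]\,y$ and
\[
y^2=P(f,x)=p_3x^3+p_2x^2+p_1x+p_0,\qquad p_i\in\C[f],\quad p_3\in\C^*.
\]
\end{lemma}

\begin{proof}
Take $y_0$ as in (d). The vector field $\delta$ has no zeros on $C$,
because $\omega$ is nondegenerate and $df$ does not vanish on the general
fiber. So $y/y_0=(dx/y_0)(\delta)$ lies in $R^*=k^*$. Hence
$R=k[x]\oplus k[x]y$, and $P=y^2$ is a cubic in $x$. It lies in $\C[f,x]$
by Lemma~\ref{x}.

Applying $\delta$ to $y^2=P$ gives $2\delta y=P_x$, and applying it again
gives $2\delta^2y=P_{xx}\,y$. By \eqref{delta}, the element
$P_{xx}=6p_3x+2p_2$ has degree less than $2m$. If $p_3$ had a root $c$,
then $(P_{xx}-2p_2(c))/(f-c)$ would be a nonconstant element of $A$ of
degree less than $m$. So $p_3\in\C^*$.

Given $a\in A$, write $q(f)a=u_0+u_1y$ with $u_0,u_1\in\C[f,x]$ and
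$q\ne0$. If $q(c)=0$, then $u_0^2-u_1^2P$ vanishes on $F_c$. By
\eqref{divide}, $u_0(c,x)^2=u_1(c,x)^2P(c,x)$ as polynomials in $x$. Since
$P(c,x)$ has odd degree in $x$, both $u_0(c,x)$ and $u_1(c,x)$ are zero,
and we can cancel $f-c$. Repeating this makes $q$ constant.
\end{proof}

\begin{lemma}\label{plane}
In Case 2 the surface $S$ is isomorphic to $\C^2$.
\end{lemma}

\begin{proof}
For $g=0$ this is contained in Lemma~\ref{x}. Let $g=1$. By
Lemma~\ref{cubic}, $S$ is the double cover $y^2=P$ of the $(f,x)$-plane,
branched along the curve $\Gamma=\{P=0\}$. This curve is smooth because
$S$ is. Moreover, $P$ is irreducible. Otherwise it would have a root in
$k$, giving a $k$-point of $C$. A generator of the ideal of that point in
$R$ would be a function with a single simple zero on a complete curve of
genus one, which is impossible.

The Euler characteristics satisfy $\chi(S)=2-\chi(\Gamma)$. Also
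$\chi(S)\le1$, since $b_2(S)=b_4(S)=0$. So $\chi(\Gamma)\ge1$, which for a
smooth irreducible affine curve means that $\CO(\Gamma)=\C[s]$.

This ring is free over $\C[f]$ with basis $1,x,x^2$, so $f|_\Gamma$ is a
cubic in $s$. Subtracting a polynomial in $f$ from $x$, which preserves
the shape of $P$, we may assume that the degree $d$ of $x|_\Gamma$ in $s$
is prime to $3$. The monomials $f^ix^j$ with $i\ge0$ and $0\le j\le2$ form
a basis of $\C[s]$, and their degrees $3i+jd$ in $s$ are distinct. One of
these degrees must equal $1$, so $d=1$.

Hence $f=Q(x)$ on $\Gamma$ for some polynomial $Q$. Then $P$ divides the
irreducible polynomial $f-Q(x)$, so $f-Q(x)=\lambda P=\lambda y^2$ with
$\lambda\in\C^*$. Therefore $A=\C[f,x,y]=\C[x,y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{easy}, we need only show that each locally nilpotent derivation
$\de$ of $\CO(X)$ kills $AK(S)$. This is clear if $\de(A)=0$. Otherwise
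one of the two cases occurs. In Case 1 apply Lemma~\ref{zero}. In Case 2,
Lemma~\ref{plane} gives $AK(S)=AK(\C^2)=\C$.
\end{proof}

\begin{remark}
The factor $\C^n$ mattered only in \eqref{easy}. The same argument gives
$AK(S)\subset AK(S\times W)$ for every affine variety $W$ (in
Lemma~\ref{bracket}, take $U$ smooth). Equality holds if $AK(W)=\C$. This
includes the extension noted at the end of \cite{BML}.
\end{remark}

\begin{thebibliography}{BML}

\bibitem[AM]{AM} S. S. Abhyankar, T. T. Moh, \emph{Embeddings of the line
in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[BML]{BML} T. Bandman, L. Makar-Limanov, \emph{Cylinders over
affine surfaces}, arXiv:math/9807146.

\bibitem[CML]{CML} A. Crachiola, L. Makar-Limanov, \emph{An algebraic
proof of a cancellation theorem for surfaces}, J. Algebra 320 (2008),
3113--3119.

\bibitem[Du]{Du} A. Dubouloz, \emph{Rigid affine surfaces with isomorphic
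$\mathbb A^2$-cylinders}, arXiv:1507.05802.

\bibitem[Fu]{Fu} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad.
Ser. A 55 (1979), 106--110.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Ample Subvarieties of Algebraic
Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[ML]{ML} L. Makar-Limanov, \emph{On the hypersurface
$x+x^2y+z^2+t^3=0$ in $\C^4$ or a $\C^3$-like threefold which is not
$\C^3$}, Israel J. Math. 96 (1996), 419--429.

\bibitem[Mi]{Mi} M. Miyanishi, \emph{An algebraic characterization of the
affine plane}, J. Math. Kyoto Univ. 15 (1975), 169--184.

\bibitem[MS]{MS} M. Miyanishi, T. Sugie, \emph{Affine surfaces containing
cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford Univ. Press,
1970.

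\bibitem[Ru]{Ru} P. Russell, \emph{On affine-ruled rational surfaces},
Math. Ann. 255 (1981), 287--302.

\bibitem[RS]{RS} P. Russell, A. Sathaye, \emph{On finding and cancelling
variables in $k[X,Y,Z]$}, J. Algebra 57 (1979), 151--166.

\bibitem[Si]{Si} J. Silverman, \emph{The Arithmetic of Elliptic Curves},
Springer, 1986.

\end{thebibliography}

\end{document}
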